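# Spectral weights on infinite graphs: the sharp range of decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burioni, Cassi and Destri showed that on an infinite graph with a single spectral dimension $\bar d<4$, parts with different spectral weights are joined only by a zero-measure set of links. We find the exact range of this decoupling. If the whole graph has average spectral dimension at least $\bar d$, decoupling holds for every homogeneous part of dimension $d\le \bar d+4$. This covers graphs with a single spectral dimension of any value, and parts with $d\le5$ of an arbitrary graph. For every $d>\bar d+4$ we construct a graph on which decoupling fails. The same threshold governs the ratio limit property on unimodular random graphs.

## I. Introduction

On a lattice, the infrared singularity of the Gaussian model looks the same from every site. On a general infinite graph, two macroscopic parts may differ in the exponent of the singularity, which gives the spectral dimension, or in its amplitude, the spectral weight. One would like to know whether such parts can be in bulk contact with each other.

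Burioni, Cassi and Destri [1] gave a negative answer, in the form of a partition of the graph into thermodynamically independent subgraphs. Their theorem on weights assumes that all macroscopic parts share one dimension $\bar d$, and its proof treats $\bar d<2$ and $2<\bar d<4$. A related separation theorem for recurrence on the average is in [2], and the averages involved are analysed in [3]. We know of no later extension of the theorem on weights.

A part of a graph can have a dimension $d$ larger than the average dimension $\bar d$, because the average may be dominated by rare traps. We show that the deciding quantity is the difference $d-\bar d$. If it is at most four, the weight cannot change across a positive-measure set of links, whatever the value of $d$. If it exceeds four, the weight can vary from site to site throughout the bulk. Thus inhomogeneous infrared behaviour does not always force decoupling.

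The problem is a bulk version of the strong ratio limit property of random walks. That property holds for recurrent reversible walks [4] and for symmetric walks on amenable groups [5], and it fails on general graphs [6]. On stationary random graphs, the entropy method gives averaged gradient estimates for the heat kernel when Gaussian bounds are available [7]. Our argument needs no recurrence, transitivity or Gaussian bounds. It applies a vector-valued form of Kato's inequality [8] to an embedding of the graph of the kind used in [9]. The counterexamples use traps, whose ability to dominate return probabilities is known from the random conductance model [10].

## II. Infinite graphs: averages, neighbourhoods and separation

We consider an infinite connected graph with site set $G$ and coordination numbers at most $z_{\max}$. We write $i\sim j$ for neighbours, $r(i,j)$ for the chemical distance and $\#A$ for cardinality. The links carry symmetric couplings $J_{ij}$ and the sites carry masses $\eta_i$, all bounded above and bounded away from zero. The Laplacian is
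$$(L\phi)_i=\sum_{j\sim i}J_{ij}(\phi_i-\phi_j).$$
The letter $K$ denotes positive constants that may change from line to line.

Let $S_{o,r}$ be the Van Hove sphere of centre $o$ and radius $r$, and let $\partial S_{o,r}$ be the set of its sites that have a neighbour outside it. As in [1], we assume $\#\partial S_{o,r}/\#S_{o,r}\to0$. For bounded $f$ and $A\subset G$, with characteristic function $\chi(A)$, put
$$[f]_G=\lim_{r}\frac1{\#S_{o,r}}\sum_{i\in S_{o,r}}f_i,\qquad [f]_A=[\chi(A)f]_G,\qquad |A|=[1]_A .$$
Ordinary limits need not exist [3], so we take the limit along a fixed free ultrafilter. It agrees with the ordinary limit whenever that exists, and it makes $|\cdot|$ a finitely additive probability on all subsets of $G$.

The boundary condition gives the *link symmetry*
$$\Big[\sum_{j\sim i}F(i,j)\Big]_G=\Big[\sum_{j\sim i}F(j,i)\Big]_G \tag{2.1}$$
for every bounded $F$, the average being over $i$.

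Let $A^R$ be the set of sites within distance $R$ of $A$. Two sets $A,B$ are *infinitely separated* if $|A^R\cap B|=0$ for all $R$. In that case the links between them have zero measure. Two disjoint sets are *densely interlaced* if $|A^1\cap B|>0$.

## III. The Gaussian model: heat kernel, spectral dimension and spectral weight

Put $H=\eta^{-1/2}L\eta^{-1/2}$. The heat kernel and the covariance of the Gaussian model are
$$p_t=\eta^{-1/2}e^{-tH}\eta^{-1/2},\qquad C(m^2)=(L+m^2\eta)^{-1}=\int_0^\infty e^{-m^2t}p_t\,dt .$$
Inside an average, $p_t$ and $C$ stand for their diagonal elements. The function $p_t(i,i)$ is nonincreasing in $t$.

**Definition.** A set $M$ with $|M|>0$ is *$(d,c)$-homogeneous*, where $0<c<\infty$, if
$$\lim_{t\to\infty}t^{d/2}[p_t]_B=c\,|B|\qquad\text{for every }B\subset M. \tag{3.1}$$
It is *maximal* if no $(d,c)$-homogeneous set containing it has larger measure.

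This is the homogeneity condition of [1], with a different normalization of the weight. Indeed, fix an integer $k\ge0$ with $k>d/2-1$. By Karamata's Tauberian theorem and the monotonicity of $p_t$ [11], (3.1) is equivalent to
$$\Big(-\frac{\partial}{\partial m^2}\Big)^k[C(m^2)]_B\sim c\,|B|\,\Gamma(k+1-d/2)\,(m^2)^{d/2-1-k},\qquad m\to0 .$$
The cases $k=0$ and $k=1$ are the ones used in [1].

We shall need four elementary facts.

*Embedding.* The vectors $\Phi_i=\eta_i^{-1/2}e^{-tH/2}\delta_i\in\ell^2(G)$ satisfy $(\Phi_i,\Phi_j)=p_t(i,j)$. Since $\lambda e^{-t\lambda/4}\le 4/(et)$ for $\lambda\ge0$,
$$\sum_{j\sim i}J_{ij}(\Phi_i-\Phi_j)=\eta_iH\Phi_i,\qquad \|H\Phi_i\|\le\frac4{et}\sqrt{p_{t/2}(i,i)} . \tag{3.2}$$

*Comparison of neighbours.* We have $p_t(i,i)\ge p_{t+2}(i,i)\ge\eta_j^2\,p_1(i,j)^2\,p_t(j,j)$, and $p_1(i,j)$ is bounded below for $i\sim j$. Hence there is $\Lambda\ge1$ such that
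$$p_t(j,j)\le\Lambda\, p_t(i,i)\qquad(i\sim j,\ t\ge0). \tag{3.3}$$

*Upper bounds.* Let $B\ni i$ be finite and connected. Then
$$p_t(i,i)\le\frac1t\,C_{ii}(1/t),\qquad C_{ii}(m^2)\le K\Big(\operatorname{diam}B+\frac1{m^2\,\#B}\Big). \tag{3.4}$$
The first bound follows from $e^{-x}\le(1+x)^{-1}$. For the second, use $C_{ii}=\sup_\phi\phi_i^2/(\phi,(L+m^2\eta)\phi)$. Some $j\in B$ has $\phi_j^2\le\|\phi\|^2/\#B$, and $(\phi_i-\phi_j)^2\le K(\phi,L\phi)\operatorname{diam}B$.

Taking for $B$ a path of $\lceil\sqrt t\,\rceil$ sites gives, on every graph and for $t\ge1$,
$$C_{ii}(1/t)\le Kt^{1/2},\qquad p_t(i,i)\le Kt^{-1/2}. \tag{3.5}$$

*Locality.* The jump rates of the walk are bounded. So, for fixed $t$, the ball of radius $R$ around $i$ determines $p_t(i,i)$ up to an error that tends to zero uniformly as $R\to\infty$. In particular, cutting a zero-measure set of links changes none of the averages $[p_t]_B$.

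## IV. Separation of spectral weights: $d\le\bar d+4$

The only global information we use is the bound
$$[p_t]_G=O(t^{-\bar d/2}),\qquad t\to\infty. \tag{4.1}$$
It holds if the graph has average spectral dimension $\bar d$, but it does not require a power law. We proceed as follows.

- We first show that homogeneity spreads from a set to its neighbours.

  **Theorem 1.** *Assume (4.1), and let $M$ be $(d,c)$-homogeneous with $d\le\bar d+4$. Then every $M^R$ is $(d,c)$-homogeneous. Consequently $M$ is infinitely separated from every $(d',c')$-homogeneous set with $(d',c')\ne(d,c)$. If $M$ is maximal, it is infinitely separated from its complement.*

- The case $d=\bar d$ is Theorem 2 of [1], now in every dimension. By (3.5), condition (4.1) always holds with $\bar d=1$. Hence for $d\le5$ nothing needs to be assumed about the rest of the graph.

- We then apply the same estimate to unimodular random graphs. These are random rooted graphs obeying the mass transport principle [12], which gives (2.1) with the average replaced by the expectation at the root. All local limits of finite graphs are of this kind.

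  **Theorem 2.** *Consider an infinite unimodular random graph with root $o$ and deterministic bounds on $z_{\max}$, $J$ and $\eta$ as above. Suppose that $\mathbb E\,p_t(o,o)=O(t^{-\bar d/2})$, and that the variables $t^{d/2}p_t(o,o)$, $t\ge1$, are tight for some $d\le\bar d+4$. Then, for every $R$,*
  $$\max_{i,j\in S_{o,R}}t^{d/2}\,|p_t(i,j)-p_t(o,o)|\to0\quad\text{in probability.}$$
  *In particular, if $t^{d/2}p_t(o,o)$ converges in probability, its limit is almost surely the same at all sites. If the reciprocals of these variables are also tight, then $p_t(i,j)/p_t(o,o)\to1$ in probability, uniformly over $i,j\in S_{o,R}$.*

**Proof of Theorem 1.** Put
$$f_t(i)=t^{d/2}p_t(i,i),\qquad \Delta_t(i,j)=t^{d/2}\|\Phi_i-\Phi_j\|^2 .$$
Since $p_t(i,j)\ge0$, (3.3) and the triangle inequality give, for $i\sim j$,
$$\Delta_t(i,j)\le(1+\Lambda)f_t(i),\qquad |f_t(i)-f_t(j)|\le K\sqrt{\Delta_t(i,j)\,f_t(i)} . \tag{4.2}$$

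We need two lemmas. The first replaces the averaged Schwinger–Dyson equation of [1] by a nonlinear average, which gives less weight to sites inside traps.

**Lemma 1.** *Let $\langle\cdot\rangle$ be a positive linear functional on bounded functions that satisfies the link symmetry (2.1). Then*
$$\Big\langle\sum_{j\sim i}\frac{\Delta_t(i,j)}{(1+f_t(i))^{3/2}}\Big\rangle\le K\,t^{d/4-1}\big\langle\sqrt{p_{t/2}}\big\rangle. \tag{4.3}$$

*Proof.* Let $v_i=t^{d/4}\Phi_i$ and $W(v)=\sqrt{1+\|v\|^2}$. Put $\Psi_i=\nabla W(v_i)=v_i/W(v_i)$, so that $\|\Psi_i\|\le1$. Link symmetry and (3.2) give
$$\Big\langle\sum_{j\sim i}J_{ij}(v_i-v_j,\Psi_i-\Psi_j)\Big\rangle=2\big\langle\eta_i(Hv_i,\Psi_i)\big\rangle\le K\,t^{d/4-1}\big\langle\sqrt{p_{t/2}}\big\rangle .$$
The Hessian of $W$ at $v$, in the direction $w$, is
$$\frac{\|w\|^2}{W}-\frac{(v,w)^2}{W^3}\ge\frac{\|w\|^2}{W^3}.$$
By convexity and (3.3), $W^2\le\Lambda(1+f_t(i))$ on the segment from $v_i$ to $v_j$. Integrating along that segment,
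$$(v_i-v_j,\Psi_i-\Psi_j)\ge\frac{\Delta_t(i,j)}{\Lambda^{3/2}(1+f_t(i))^{3/2}},$$
and (4.3) follows. ∎

The second lemma is a case of the finitely additive Vitali–Hahn–Saks theorem [13]. We include its short proof.

**Lemma 2.** *If $M$ is $(d,c)$-homogeneous, then*
$$\lim_{T\to\infty}\limsup_{t\to\infty}\,[f_t\,\chi(f_t>T)]_M=0 .$$

*Proof.* Otherwise there are $\epsilon>0$ and $t_n\to\infty$ such that the sets $E_n=\{i\in M:f_{t_n}(i)>n\}$ satisfy $[f_{t_n}]_{E_n}\ge2\epsilon$. Since $[f_t]_M\to c|M|$, we have $|E_n|\to0$. Pass to a subsequence with $c\sum_n|E_n|<\epsilon$.

By (3.1), applied to finite unions of these sets, a further subsequence satisfies $[f_{t_n}]_{E_1\cup\dots\cup E_{n-1}}<\epsilon$ for all $n$. The disjoint sets $E_n'=E_n\setminus\bigcup_{l<n}E_l$ then have $[f_{t_n}]_{E_n'}\ge\epsilon$.

Split the indices into $q$ infinite classes, and form the union of the $E'_n$ over each class. By (3.1), each of these $q$ disjoint subsets of $M$ has measure at least $\epsilon/c$. This is impossible for large $q$. ∎

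To reach the endpoint $d=\bar d+4$, we use Lemma 1 with an average concentrated near $M$:
$$\langle g\rangle=\lim_{R\to\infty}[g]_{M^R}.$$
The limit exists by monotonicity for $g\ge0$, and hence for all bounded $g$. This functional satisfies link symmetry. Indeed, by (2.1), the failure of link symmetry for $[\cdot]_{M^R}$ is at most $K\sup|F|\,|M^{R+1}\setminus M^{R-1}|$, which tends to zero.

Let $\epsilon_R=\langle1\rangle-|M^R|$, so that $\epsilon_R\to0$. By (2.1) and (3.3),
$$[p_t]_{M^R}\le(1+\Lambda z_{\max})^R\,[p_t]_M=O(t^{-d/2}).$$
The Cauchy–Schwarz inequality, used inside and outside $M^R$, gives
$$\langle\sqrt{p_t}\rangle\le[p_t]_{M^R}^{1/2}+\epsilon_R^{1/2}\,[p_t]_G^{1/2}.$$
For large $t$, the right side of (4.3) is therefore at most
$$K_R\,t^{-1}+K\,\epsilon_R^{1/2}\,t^{(d-\bar d-4)/4},$$
where $K$ does not depend on $R$. Since $d\le\bar d+4$, letting $t\to\infty$ and then $R\to\infty$ shows that the right side of (4.3) tends to zero.

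Now split $M$ according to whether $f_t(i)\le T$. By (4.3) and (4.2),
$$\Big[\sum_{j\sim i}\Delta_t(i,j)\Big]_M\le(1+T)^{3/2}\,o(1)+K\,[f_t\,\chi(f_t>T)]_M .$$
Lemma 2 shows that the left side tends to zero. The second bound in (4.2) and the Cauchy–Schwarz inequality then give
$$\Big[\sum_{j\sim i}|f_t(i)-f_t(j)|\Big]_M\to0 . \tag{4.4}$$

Let $B\subset M^1\setminus M$, and choose for each $j\in B$ a neighbour $\sigma(j)\in M$. Divide $B$ into at most $z_{\max}$ pieces on which $\sigma$ is injective. For each piece $B'$, link symmetry gives $|B'|=|\sigma B'|$. It also bounds $\big|[f_t]_{B'}-[f_t]_{\sigma B'}\big|$ by the left side of (4.4). Hence $[f_t]_{B'}\to c|B'|$.

It follows that $M^1$ is $(d,c)$-homogeneous, and by induction so is every $M^R$. A set of positive measure cannot satisfy (3.1) for two different pairs $(d,c)$, which gives the first separation statement. If $M$ is maximal, then $|M^R|=|M|$ for all $R$, which gives the second. ∎

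By locality, a maximal $M$ keeps its dimension and weight when all its links to the complement are cut. They are therefore properties of the subgraph on $M$ alone.

**Proof of Theorem 2.** The proof of Lemma 1 applies to the expectation at the root. For every $T$,
$$\mathbb E\sqrt{p_t(o,o)}\le\sqrt T\,t^{-d/4}+\big(\mathbb P(f_t(o)>T)\;\mathbb E\,p_t(o,o)\big)^{1/2}.$$
By tightness and $d\le\bar d+4$, the right side of (4.3) tends to zero. Tightness then gives $\sum_{j\sim o}\Delta_t(o,j)\to0$ in probability.

By mass transport, the probability that some site of $S_{o,R}$ has a given property is at most $(z_{\max}+1)^R$ times the probability that the root has it. Summing along paths, we obtain $\max_{i\in S_{o,R}}t^{d/4}\|\Phi_i-\Phi_o\|\to0$ in probability. Since $p_t(i,j)=(\Phi_i,\Phi_j)$ and $t^{d/4}\|\Phi_o\|$ is tight, the theorem follows. ∎

## V. Interlaced spectral weights: $d>\bar d+4$

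The range found above cannot be enlarged for any $\bar d\ge1$.

**Theorem 3.** *Let $\bar d\ge1$ and $d>\bar d+4$. There is a graph satisfying the assumptions of Section II and the bound (4.1), with unit couplings and masses, that contains disjoint sets $M_0,M_1,\dots$ with the following properties.*

1. *$\sum_k|M_k|=1$.*
2. *Each $M_k$ is maximal $(d,c_k)$-homogeneous, where $c_k=c_*\big(4^k+\tfrac34\,2^{-k}\big)$ and $c_*>0$.*
3. *$M_k$ and $M_{k+1}$ are densely interlaced for every $k$.*

*For the same $\bar d$ and $d$, the conclusion of Theorem 2 fails on a unimodular random graph.*

The construction has three steps.

- We attach finite traps to a regular tree, obtaining a tree $X$.
- We compute the return probabilities on $X$ and bound their average.
- We realize $X\times\mathbb Z^\nu$, for a suitable $\nu$, as the bulk of a graph with Van Hove averages.

**Proof of Theorem 3.** Write $d=4+2\theta+\nu$, with $\nu\ge0$ an integer and $\frac12<\theta\le1$. Put $u=\frac12\max(1,\bar d-\nu)$, so that $\frac12\le u<\theta$. For $\alpha<1$ set
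$$\beta=\frac{2-\alpha}{\theta},\qquad\gamma=\beta-\alpha .$$
Choose $\alpha$ so close to $1$ that
$$0<\gamma<\alpha<1,\qquad\beta u<1. \tag{5.1}$$

*The core.* Let $\mathbb T$ be the 3-regular tree. Working outward from one site, assign levels $n(x)\ge0$ by the following rule.

- A site of level $n\ge1$ has one neighbour of level $n+1$ and two of level $n-1$.
- A site of level $0$ has one neighbour of level $1$ and two of level $0$.

Such layerings are familiar from the theory of groups acting on trees [14]. The layered tree seen from $x$ depends only on $n(x)$.

For $x$ of level $k$, put $\Sigma_{k,n}=\sum_{z:\,n(z)=n}4^{-r(x,z)}$. These sums are bounded by $\sum_z4^{-r(x,z)}=\frac52$. Summing over the neighbours of $x$ gives
$$\tfrac92\Sigma_{k,n}-\Sigma_{k+1,n}-2\Sigma_{k-1,n}=\tfrac{15}4\,\delta_{kn},\qquad\Sigma_{-1,n}:=\Sigma_{0,n}.$$
The homogeneous equation has the solutions $4^k$ and $2^{-k}$. Boundedness selects a multiple of $2^{-k}$ for $k\ge n$. The boundary condition selects a multiple of $\psi_k=4^k+\frac34 2^{-k}$ for $k\le n$. Matching at $k=n$ yields
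$$\Sigma_{k,n}=\tfrac{15}{14}\,\psi_k\,4^{-n}\qquad(n\ge k). \tag{5.2}$$

*The traps.* For $n\ge1$ and $0\le j<n$ define
$$\tau_{nj}=2^{\beta(n+j/n)},\qquad V_{nj}=\big\lceil4^n\tau_{nj}^{-\theta}/n\big\rceil,\qquad h_{nj}=\lceil\tau_{nj}/V_{nj}\rceil .$$
Uniformly in $j$, we have $V_{nj}\asymp2^{\alpha n}/n$, $h_{nj}\asymp n2^{\gamma n}$, and $h_{nj}V_{nj}/\tau_{nj}\to1$.

The rooted tree $Q_n$ has three kinds of parts.

- The *stem* is a path of $n$ links starting at the root.
- From the $(j+1)$-th site of the stem after the root hangs a *handle*, a path of $h_{nj}$ links.
- The last site of that handle is the root of a *head* $B_{nj}$, a binary tree with $V_{nj}$ sites and depth at most $\log_2V_{nj}$.

Let $Q_0$ be a single site. The stem and handles of $Q_n$ contain $O(n^22^{\gamma n})$ sites, and $\#Q_n\le K2^{\alpha n}$. The $n$ different time scales $\tau_{nj}$ within one level serve to remove log-periodic oscillations.

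The tree $X$ is obtained by identifying each $x\in\mathbb T$ with the root of its own copy of $Q_{n(x)}$. The walk on $X$ crosses each link at rate one. Let $\xi_n$ be the time between its arrival at a core site of level $n$ and its next jump along a link of the core.

**Lemma 3.** *We have $\mathbb E\,\xi_n=\#Q_n/3$ and, as $t\to\infty$,*
$$\sum_n4^{-n}\,\mathbb P(\xi_n>t)\sim\frac{\Gamma(1+\theta)}{3\beta\ln2}\,t^{-1-\theta}.$$

*Proof.* Let $H_n$ be the Laplacian of $Q_n$ with $3$ added to the diagonal element at the root. Then $H_n\mathbf 1=3\delta_{\rm root}$, and $\mathbb P(\xi_n>t)=(\delta_{\rm root},e^{-tH_n}\mathbf 1)$. This gives the formula for the mean, and also
$$3t\,\mathbb P(\xi_n>t)=(\mathbf 1,F(H_n^{-1}/t)\mathbf 1),\qquad F(y)=y^{-1}e^{-1/y},\quad F(0)=0. \tag{5.3}$$
The function $F$ is Lipschitz on $[0,\infty)$ and satisfies $F(y)\le K\min(1,y^2)$.

Since $Q_n$ is a tree, $(H_n^{-1})_{yy'}$ equals $\frac13$ plus the number of links shared by the paths from the root to $y$ and to $y'$. Compare this matrix with
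$$U_n=\sum_jh_{nj}\,\chi(B_{nj})\,\chi(B_{nj})^{\mathsf T},$$
whose nonzero eigenvalues are $h_{nj}V_{nj}$. The entries of $H_n^{-1}-U_n$ are $O(n)$ when both sites lie in heads, and $O(n2^{\gamma n})$ otherwise. In the Hilbert–Schmidt norm, (5.1) therefore gives
$$\|H_n^{-1}-U_n\|_{HS}^2\le K\big(n^22^{2\alpha n}+n^42^{(\alpha+3\gamma)n}\big)=o(2^{2\beta n}). \tag{5.4}$$
In particular $\|H_n^{-1}\|\le K2^{\beta n}$. Using $2-\alpha=\theta\beta$, we find
$$4^{-n}(\mathbf 1,F(H_n^{-1}/t)\mathbf 1)\le K\,2^{-\theta\beta n}\min(1,2^{\beta n}/t)^2 .$$
Fix $T>1$. The levels outside the window $t/T\le2^{\beta n}\le Tt$ contribute at most $KT^{-\theta}t^{-\theta}$ to the sum of these terms.

The window contains a bounded number of levels, all tending to infinity with $t$. For positive semidefinite matrices,
$$\|F(A)-F(A')\|_{HS}\le\operatorname{Lip}(F)\,\|A-A'\|_{HS},$$
as one sees by taking matrix elements between eigenvectors of $A$ and of $A'$. By (5.4), replacing $H_n^{-1}$ by $U_n$ for a level in the window therefore costs at most
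$$4^{-n}\,\#Q_n\cdot o(2^{\beta n}/t)=o(t^{-\theta}).$$
After this replacement, the sum over the window is
$$\sum_{n,j}4^{-n}V_{nj}F(h_{nj}V_{nj}/t)=(1+o(1))\sum_{n,j}\frac1n\,\tau_{nj}^{-\theta}F(\tau_{nj}/t).$$
This is a Riemann sum in the variable $s=n+j/n$, with mesh tending to zero. Multiplying by $t^\theta$ and letting $t\to\infty$ and then $T\to\infty$, we obtain the limit
$$t^\theta\int_{-\infty}^{\infty}2^{-\theta\beta s}F(2^{\beta s}/t)\,ds=\frac{\Gamma(1+\theta)}{\beta\ln2}.$$
The lemma follows from (5.3). ∎

The next proof is a form of the single big jump argument for heavy-tailed sums [15].

**Lemma 4.** *For every site $y$ in a copy of $Q_k$,*
$$p^X_t(y,y)\sim\frac{10\,\Gamma(2+\theta)}{21\,\beta\ln2}\,\psi_k\,t^{-2-\theta}.$$

*Proof.* First let $x$ be a core site of level $k$. The successive core sites $Z_0=x,Z_1,\dots$ visited by the walk form a simple random walk on $\mathbb T$. Its Green function is $g(x,z)=2\cdot2^{-r(x,z)}$, and $\mathbb P(Z_l=x)\le\rho^l$ with $\rho=2\sqrt2/3$ [16]. Given this walk, the sojourn times $\xi^{(0)},\xi^{(1)},\dots$ are independent, and $\xi^{(l)}$ has the law of $\xi_{n(Z_l)}$.

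Jumps from $x$ along the core occur at rate $3$. Counting those that occur after time $t$ gives
$$\Theta(t):=3\int_t^\infty p^X_s(x,x)\,ds=\sum_{l\ge0}\mathbb P\big(Z_l=x,\ \xi^{(0)}+\dots+\xi^{(l)}>t\big).$$
We compare this with
$$A(t):=\sum_{l\ge0}\sum_{j=0}^l\mathbb P\big(Z_l=x,\ \xi^{(j)}>t\big)=\sum_{z\in\mathbb T} g(x,z)^2\,\mathbb P(\xi_{n(z)}>t).$$
Each fixed level contributes an exponentially small amount. So (5.2) and Lemma 3 give
$$A(t)\sim\frac{10\,\Gamma(1+\theta)}{7\beta\ln2}\,\psi_k\,t^{-1-\theta}. \tag{5.5}$$

Choose $\delta>0$ with $\alpha(1+\delta)<1$, and put $l_*=4\ln t/\ln(1/\rho)$. Call a loop $(Z_0,\dots,Z_l=x)$ *regular* if $l+1\le l_*$ and all its levels are at most $(1+\delta)\log_2t$.

The irregular loops are negligible, even when weighted by $l+1$. The long ones have total weight at most $\sum_{l+1>l_*}(l+1)\rho^l=O(t^{-3})$. The remaining ones have total weight at most
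$$l_*\sum_{n(z)>(1+\delta)\log_2t}g(x,z)^2=O(t^{-2-2\delta}\ln t),$$
by (5.2). Both quantities are $o(t^{-1-\theta})$, since $\theta\le1$.

Fix $0<\epsilon<1$ and put $w=\epsilon t/l_*$. On a regular loop, Markov's inequality shows that each sojourn exceeds $w$ with probability at most $\omega=Kt^{\alpha(1+\delta)}/w$. This is a negative power of $t$, up to a logarithm. Regular loops on which two sojourns exceed $w$ therefore have total weight, counted once for each such pair, at most
$$l_*\,\omega\,A(w)=o(t^{-1-\theta}).$$

If the sojourns of a regular loop add up to more than $t$, then either one exceeds $(1-\epsilon)t$ or two exceed $w$. This gives an upper bound for $\Theta(t)$. Bonferroni's inequality for the events $\{\xi^{(j)}>t\}$ gives a lower bound. Together they read
$$A(t)-o(t^{-1-\theta})\le\Theta(t)\le A((1-\epsilon)t)+o(t^{-1-\theta}).$$
Thus $\Theta(t)\sim A(t)$. Since $p^X_t(x,x)$ is nonincreasing, the monotone density theorem [11] allows us to differentiate this relation, and (5.5) gives the claim for $x$.

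Finally, let $(y,y')$ be a link of the copy of $Q_k$ at $x$, and let $Y\ni y$ be the finite set that it cuts off. Summing (3.2) over $Y$ gives $\Phi_y-\Phi_{y'}=\sum_{i\in Y}H\Phi_i$. By (3.2) and (3.3), its norm is $O\big(t^{-1}\sqrt{p^X_{t/2}(x,x)}\big)=o(\|\Phi_x\|)$. Hence $\|\Phi_y\|\sim\|\Phi_x\|$ throughout this copy of $Q_k$. ∎

**Lemma 5.** *For $t\ge1$,*
$$\sum_n2^{-n}\sum_{y\in Q_n}p_t^X(y,y)\le Kt^{-u}.$$

*Proof.* For $y\in Q_n$ with $n\ge1$, the covariance $C_{yy}(1/t)$ is at most the resistance from $y$ to infinity. That resistance is $\frac23+r(y,\mathbb T)\le Kn2^{\gamma n}$. For $n=0$ it is $\frac23$.

On the stem and handles we combine this bound with (3.5):
$$C_{yy}(1/t)\le K\min(n2^{\gamma n},t^{1/2})\le Kn\,2^{(2u-1)\gamma n}\,t^{1-u}.$$
On a head we combine it with (3.4), taking $B=B_{nj}$:
$$C_{yy}(1/t)\le Kn+Kn\min(2^{\gamma n},t2^{-\alpha n})\le Kn+Kn\,2^{u\gamma n}(t2^{-\alpha n})^{1-u}.$$
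Summing over the sites of $Q_n$ gives
$$\sum_{y\in Q_n}C_{yy}(1/t)\le Kn^3\big(2^{2u\gamma n}+2^{\alpha n}+2^{u\beta n}\big)\,t^{1-u}.$$
The exponents $2u\gamma$, $\alpha$ and $u\beta$ are all less than $1$ by (5.1). Multiply by $2^{-n}$, sum over $n$, and use the first bound in (3.4). ∎

*The graph.* Finite regular graphs exist with any degree at least three and arbitrarily large girth [17]. For $N\ge3$, take a connected $2^{N+1}$-regular graph of girth greater than $N$. Replace each vertex by a complete binary tree of height $N$, and give two of the vertex's links to each leaf. Assign level $0$ to the leaves and level $N$ to the top.

Attach a copy of $Q_n$ at every site of level $n$, and take the Cartesian product with the torus $(\mathbb Z/N\mathbb Z)^\nu$. Call the resulting finite connected graph $Y_N$.

The *type* of a site of $Y_N$ is the site $y\in Q_n$ to which it corresponds. As $N\to\infty$, the proportion of sites of type $y\in Q_n$ tends to
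$$\frac{2^{-n}}{\mathcal Z},\qquad \mathcal Z=\sum_n2^{-n}\,\#Q_n<\infty .$$
For a fixed type and a fixed radius, the ball around such a site is, for large $N$, the corresponding ball of $X\times\mathbb Z^\nu$.

Now take a half-line with sites $0,1,2,\dots$, and join its site $r$ by one link to a copy of $Y_{N(r)}$. Let $N(r)\to\infty$ so slowly that, for large $r$, all copies attached at sites up to $r$ have at most $r^{1/3}$ sites. This defines $G$, which has bounded coordination numbers.

The sphere $S_{0,r}$ has more than $r$ sites. Its boundary and its incomplete copies contain $O(r^{2/3})$ sites. So the Van Hove condition holds, and the sites of type $y\in Q_n$ have measure $2^{-n}/\mathcal Z$ as an ordinary limit. Every neighbourhood of the half-line has measure zero, because $\#Y_{N(r)}\to\infty$.

By locality, every set $B$ of sites of a single type $y$ satisfies
$$[p_t]_B=|B|\;p_t^X(y,y)\;p_t^{\mathbb Z^\nu}(0,0),\qquad p_t^{\mathbb Z^\nu}(0,0)\sim(4\pi t)^{-\nu/2}. \tag{5.6}$$
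The measures of the types add up to one and $p_t\le1$, so we may sum (5.6) over all types. Lemma 5 then gives $[p_t]_G=O(t^{-u-\nu/2})$, which implies (4.1).

Let $M_k$ be the set of sites whose type lies in $Q_k$. Then $\sum_k|M_k|=1$. By (5.6) and Lemma 4, $M_k$ is $(d,c_*\psi_k)$-homogeneous, with
$$c_*=(4\pi)^{-\nu/2}\,\frac{10\,\Gamma(2+\theta)}{21\,\beta\ln2}.$$
The numbers $\psi_k$ are strictly increasing. A $(d,c_*\psi_k)$-homogeneous set therefore meets every other $M_l$ in a set of zero measure. Since $\sum_l|M_l|=1$, its measure is at most $|M_k|$, so $M_k$ is maximal. Every core site of level $k+1$ has a neighbour of level $k$, so $M_k$ and $M_{k+1}$ are densely interlaced.

Finally, root $X\times\mathbb Z^\nu$ at a site of type $y\in Q_n$ with probability $2^{-n}/\mathcal Z$. This random graph is the local limit of the $Y_N$, so it is unimodular. By Lemmas 4 and 5, $\mathbb E\,p_t(o,o)=O(t^{-\bar d/2})$, and $t^{d/2}p_t(o,o)$ converges almost surely to a positive finite limit. Yet the ratio of the return probabilities at adjacent core sites of levels $1$ and $0$ tends to $\psi_1/\psi_0=5/2$. ∎

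Taking $\bar d=1$ shows that the unconditional range $d\le5$ is also optimal.

The graphs of Theorem 3 lie outside the setting of [1], because they have no maximal set with respect to the dimension $d$. Such a set would contain each $M_k$ up to zero measure, so it would have measure one. Then $[p_t]_G=O(t^{-d/2})$, and Theorem 1 would separate $M_0$ from $M_1$. A complete partition into spectral classes therefore need not exist.
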